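\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathcal P}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}
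\newcommand{\MStab}{\operatorname{MStab}}
\newcommand{\ulim}{\lim\nolimits_\omega}

\title{Deforming stability conditions without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper removes the finiteness hypothesis from Bridgeland's deformation theorem \cite[Theorem 1.2]{Br}. That theorem says that the stability conditions on a triangulated category form a complex manifold, provided one keeps only the locally-finite ones. We show that if the others are simply put back then the theorem is false, even for the derived category of a smooth projective variety. The trouble is that after a deformation a Harder--Narasimhan filtration may exist only as a limit. Once such limits are admitted, the theorem holds for every stability condition on every triangulated category, and in a stronger form: the manifold is complete, and the central charge can be moved throughout a ball of radius one.

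\subsection{}\label{cantor}
We start with an example. In this paper a \emph{stability condition} is a pair $(Z,\P)$ as in \cite[Definition 1.1]{Br}; neither local finiteness nor a support property is assumed. If an object $E$ has semistable factors $A_j$ of phases $\phi_j$, its \emph{mass measure} is the measure
\begin{equation}\label{massmeasure}
\mu_E=\sum_j|Z(A_j)|\,\delta_{\phi_j}
\end{equation}
on the real line.

Let $S$ be a Cantor set, with a probability measure $\lambda$ of full support and without atoms. The finitely generated projective modules over the ring of locally constant functions $S\to\C$ form an abelian category in which all exact sequences split. Let $\T$ be its bounded derived category. For a bounded Borel function $f\colon S\to\R$ put
\[
\mu_E=\sum_{j\in\Z}\int_S\dim H^{-j}(E_x)\,\delta_{f(x)+j}\,d\lambda(x),
\qquad Z(E)=\int_\R e^{i\pi\phi}\,d\mu_E(\phi).
\]
For $f=0$ these are the mass measures and the central charge of a stability condition. For $f$ small and injective the central charge has hardly moved, but the measures have no atoms. To truncate a module at phase $t$ one would like to restrict it to the set $\{f>t\}$. This need not give an object of $\T$. However, the set can be approximated by open and closed sets, so the truncation exists up to an error of arbitrarily small mass.

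\subsection{}
The following definition retains just this much of the Harder--Narasimhan property.

\begin{defn}\label{main-def}
A \emph{measured stability condition} $\sigma=(Z,\mu)$ on a triangulated category $\T$ consists of a group homomorphism $Z\colon K(\T)\to\C$ and, for each isomorphism class of objects $E$, a finite positive Borel measure $\mu_E$ on $\R$ with compact support, such that
\begin{itemize}
\item[(a)] $Z(E)=\int e^{i\pi\phi}\,d\mu_E(\phi)$;
\item[(b)] $\mu_{E[1]}$ is the image of $\mu_E$ under $\phi\mapsto\phi+1$;
\item[(c)] for each $t\in\R$ the function
\[h_t(E)=\int_{\phi>t}\sin\pi(\phi-t)\,d\mu_E(\phi)\]
satisfies $h_t(E)\leq h_t(A)+h_t(B)$ for every triangle $A\to E\to B$;
\item[(d)] for all $E\in\T$, $t\in\R$ and $\eta>0$ there is a triangle $A\to E\to B$ with
\[\mu_A(<t-\eta)+\mu_B(>t+\eta)<\eta.\]
\end{itemize}
\end{defn}

No vanishing of morphisms is imposed, because the appropriate statement follows from the axioms (Lemmas \ref{hom} and \ref{bounded}). The example above satisfies (a)--(c) by integration over $S$, and (d) by the approximation just described.

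Write $\MStab(\T)$ for the set of measured stability conditions. The distance $d(\sigma,\tau)\in[0,\infty]$ between $\sigma=(Z,\mu)$ and $\tau=(W,\nu)$ is the infimum of those $\epsilon\geq0$ for which
\begin{equation}\label{metric}
\nu_E(>t+\epsilon)\leq e^\epsilon\mu_E(>t),\qquad
\nu_E(<t-\epsilon)\leq e^\epsilon\mu_E(<t),
\end{equation}
and the same inequalities with $\mu$ and $\nu$ exchanged, hold for all $E$ and $t$. The \emph{mass} of $E$ is $m_\sigma(E)=\mu_E(\R)$. For a homomorphism $U\colon K(\T)\to\C$ put
\[\|U\|_\sigma=\inf\{c\geq 0:|U(E)|\leq c\,m_\sigma(E)\text{ for all }E\in\T\}\in[0,\infty].\]
For stability conditions these are the metric and norm of \cite{Br}. As in that paper, $\Stab(\T)$ denotes the space of locally-finite stability conditions.

\begin{thm}\label{main}
Let $\T$ be any triangulated category.
\begin{itemize}
\item[(a)] The generalised metric space $\MStab(\T)$ is complete. Formula \eqref{massmeasure} embeds the set of all stability conditions in it isometrically, and the image of $\Stab(\T)$ is open.
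\item[(b)] Let $\Sigma\subset\MStab(\T)$ be a connected component. Then $V(\Sigma)=\{U:\|U\|_\sigma<\infty\}$ is a Banach space, independent of $\sigma\in\Sigma$ up to equivalence of norms, and the central charge map $\ZZ\colon\Sigma\to V(\Sigma)$ is a local homeomorphism.
\item[(c)] For each $\sigma=(Z,\mu)\in\Sigma$ the map $\ZZ$ has a unique continuous section $W\mapsto\sigma_W$ through $\sigma$ over the whole ball $\|W-Z\|_\sigma<1$, and
\[d(\sigma,\sigma_W)\leq-\log\big(1-\|W-Z\|_\sigma\big).\]
\end{itemize}
\end{thm}

Bridgeland's theorem is the restriction of (b) to the open subset $\Stab(\T)$; it is not used in the proof. The radius and the estimate in (c) are sharp at every point with $\mu\neq0$, since $((1-r)Z,(1-r)\mu)$ lies at distance $-\log(1-r)$ from $(Z,\mu)$.

\subsection{}
Let $\Lambda$ be a quotient of $K(\T)$ of finite rank, such as the numerical Grothendieck group of a smooth projective variety. Taking the inverse image of the closed subspace $V(\Sigma)\cap\Hom(\Lambda,\C)$ in Theorem \ref{main} gives

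\begin{cor}
Each connected component of the space of measured stability conditions whose central charge factors through $\Lambda$ is a finite-dimensional complex manifold, complete in the metric $d$.
\end{cor}

One might hope that for categories of geometric origin Definition \ref{main-def} is unnecessary, and that every stability condition deforms in the ordinary sense. Our second result shows that this is not so.

\begin{thm}\label{counter}
There is a projective bundle $X$ over $\PP^2\times\PP^2$, a numerical stability condition $\sigma=(Z,\P)$ on $\D(X)$, and a homomorphism $U$ with $\|U\|_\sigma\leq1$, such that for no $s>0$ is $Z+sU$ the central charge of a stability condition at distance less than $\frac12$ from $\sigma$. On the connected component of $\sigma$ in the space of all stability conditions, the map $\ZZ$ is not a local homeomorphism to any linear subspace of $\Hom(K(X),\C)$.
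\end{thm}

The category $\D(X)$ is also the derived category of a finite-dimensional algebra, so Theorem \ref{counter} applies to both classes of examples in \cite[Section 1.3]{Br}.

Theorem \ref{main} says something new even about locally-finite stability conditions. Example \ref{star} shows that $\Stab(\T)$ need not be complete, and that the deformation radius in \cite[Theorem 7.1]{Br} need not be bounded below on a component, even for central charges factoring through $\Z^3$. We do not know whether this can happen on a smooth projective variety.

\subsection{}
The refinements of Bridgeland's theorem known to us all keep a finiteness hypothesis. Under the support property of Kontsevich and Soibelman \cite{KS}, explicit regions over which the central charge can be deformed were found by Bayer, Macr\`i and Stellari \cite[Proposition A.5]{BMS}, and Bayer \cite{Ba} gave a direct proof. Woolf \cite{Wo} proved completeness for full components of finite rank. Collins and Polishchuk \cite{CP} studied \emph{reasonable} stability conditions, in which the masses of nonzero objects are bounded away from zero. In all these cases our construction adds no points to the component (Corollary \ref{reasonable}). Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW} prove a deformation theorem which allows semistable objects of mass zero, but their slicings are locally finite.

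Several of our ingredients come from earlier work. The mass measures \eqref{massmeasure} are studied by Halpern-Leistner and Robotis \cite{HLR}, who use them to embed the stability manifold in a product of spaces of finitely supported measures. Axiom (c) refines the triangle inequality for mass \cite{Ik,HLR}, and is close to the axioms for the rank functions of Chuang and Lazarev \cite{CL}. The function $h_t$ is a triangulated version of the support function of the Harder--Narasimhan polygon, which is the main tool in \cite{Ba}. Harder--Narasimhan data varying continuously appear in the work of Chen \cite{Ch}, and of Igusa and Rock \cite{IR}. The counterexample uses a heart studied by Minamoto \cite{Mi}, and Orlov's method \cite{Or2} of realising a glued category on a projective bundle.

\subsection*{Notation}
Categories are essentially small, and a generalised metric is one which may take the value $\infty$. We write $\mu(>t)$ for $\mu((t,\infty))$, and similarly for other half-lines. Given a triangle $A\to E\to B$ we call $E$ an extension of $A$ and $B$. A function on objects is \emph{subadditive} if it satisfies the inequality of Definition \ref{main-def}(c). For a homomorphism $Z\colon K(\T)\to\C$ and $t\in\R$ we put
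\[Z_t=\Im(e^{-i\pi t}Z).\]
Varieties are defined over $\C$, and $\D(X)$ is the bounded derived category of coherent sheaves.

\section{Mass distributions}

This section collects the consequences of the first three axioms, and compares them with the usual definition of a stability condition.

\begin{defn}
A \emph{mass distribution} on $\T$ is a pair $\sigma=(Z,\mu)$ satisfying axioms (a)--(c) of Definition \ref{main-def}. For a closed interval $I$, possibly unbounded, $\P(I)$ is the full subcategory of objects $E$ with $\mu_E$ supported in $I$. An object is \emph{massless} if $\mu_E=0$.
\end{defn}

The zero object is massless by (b). Masses, norms and distances are defined as in the introduction, and we write $m$ for $m_\sigma$. For a second mass distribution $\tau=(W,\nu)$ the corresponding subcategories are denoted $\Q(I)$. It is immediate that $d$ is a generalised metric and that the infimum defining it is attained when finite.

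As distributions in the variable $t$ one has
\begin{equation}\label{ode}
\Big(\frac{d^2}{dt^2}+\pi^2\Big)h_t(E)=\pi\mu_E,
\end{equation}
so the function $h_t(E)$ on an open interval determines $\mu_E$ there. Since $Z_t$ is additive, the function
\[k_t(E)=h_t(E)-Z_t(E)=\int_{\phi<t}\sin\pi(t-\phi)\,d\mu_E(\phi)\]
is also subadditive.

Let $w(x)$ be $0$ for $x\leq0$, $(1-\cos\pi x)/2$ for $0\leq x\leq1$, and $1$ for $x\geq1$. Put
\[m_t^+(E)=\int w(\phi-t)\,d\mu_E(\phi),\qquad m_t^-(E)=\int w(t-\phi)\,d\mu_E(\phi).\]

\begin{lemma}\label{basic}
The functions $m$ and $m_t^\pm$ are subadditive, and each $\P(I)$ is closed under extensions. Moreover, for a triangle $A\to E\to B$,
\begin{itemize}
\item[(a)] if $B\in\P(\leq t)$ then $\mu_E=\mu_A$ on $(t,\infty)$;
\item[(b)] if $A\in\P(\geq t)$ then $\mu_E=\mu_B$ on $(-\infty,t)$;
\item[(c)] if both hypotheses hold then $\mu_E=\mu_A+\mu_B$.
\end{itemize}
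\end{lemma}

\begin{proof}
The function
\[h_s(E)+h_{s+1}(E)=\int_{s<\phi<s+1}\sin\pi(\phi-s)\,d\mu_E(\phi)\]
is subadditive. Its integrals with respect to $\frac\pi2\,ds$ over $\R$, $(t,\infty)$ and $(-\infty,t-1)$ are $m$, $m_t^+$ and $m_t^-$. The categories $\P(\leq t)$ and $\P(\geq t)$ are the zero sets of $m_t^+$ and $m_t^-$, so the first sentence follows.

In (a), for $s\geq t$ the function $h_s$ vanishes on $B$ and $B[-1]$. Subadditivity for the triangle and its rotation gives $h_s(E)=h_s(A)$, and \eqref{ode} applies. In (b) one gets $k_s(E)=k_s(B)$ for $s\leq t$ in the same way. In (c) these two equalities give $h_s(E)=h_s(A)+h_s(B)$ for all $s$.
\end{proof}

\begin{defn}
A \emph{cut of type $(a,b)$} of an object $E$ is a triangle $A\to E\to B$ with $A\in\P(\geq a)$ and $B\in\P(\leq b)$. A \emph{cut at $t$} is a cut of type $(t,t)$. A mass distribution is \emph{exact} if every object has a cut at every $t\in\R$.
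\end{defn}

Suppose $\sigma$ is exact and $\delta>0$. By cutting repeatedly and using Lemma \ref{basic}(c), one can write any object $E$ as an iterated extension of finitely many objects $F_j\in\P([t_j,t_j+\delta])$ with $\sum\mu_{F_j}=\mu_E$. We call this a \emph{$\delta$-decomposition} of $E$.

\begin{lemma}\label{compare}
Let $\sigma=(Z,\mu)$ and $\tau=(W,\nu)$ be exact. Then $d(\sigma,\tau)\leq\epsilon$ if and only if $e^{-\epsilon}m_\sigma\leq m_\tau\leq e^\epsilon m_\sigma$ and
\[\P([a,b])\subset\Q([a-\epsilon,b+\epsilon]),\qquad\Q([a,b])\subset\P([a-\epsilon,b+\epsilon])\]
for all $a\leq b$. In this case $\|W-Z\|_\sigma\leq e^\epsilon-1+\pi\epsilon e^\epsilon$.
\end{lemma}

\begin{proof}
The conditions clearly follow from \eqref{metric}. Conversely, assume them, and take a $\sigma$-cut $A\to E\to B$ at some $t'>t$. Then $B\in\Q(\leq t'+\epsilon)$, so by Lemma \ref{basic}
\[\nu_E(>t'+\epsilon)\leq m_\tau(A)\leq e^\epsilon m_\sigma(A)\leq e^\epsilon\mu_E(>t).\]
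Letting $t'$ decrease to $t$ gives the first inequality of \eqref{metric}, and the other three are proved in the same way.

If $F\in\P([t,t+\delta])$ then
\[|Z(F)-e^{i\pi t}m_\sigma(F)|\leq\pi\delta\,m_\sigma(F),\qquad
|W(F)-e^{i\pi t}m_\tau(F)|\leq\pi(\epsilon+\delta)\,m_\tau(F),\]
and $|m_\tau(F)-m_\sigma(F)|\leq(e^\epsilon-1)m_\sigma(F)$. The last claim follows by summing over a $\delta$-decomposition and letting $\delta\to0$.
\end{proof}

\begin{lemma}\label{unique}
Exact mass distributions $\sigma$ and $\tau$ with the same central charge $Z$ and with $d(\sigma,\tau)\leq1$ are equal.
\end{lemma}

\begin{proof}
Take a $\tau$-cut $A\to E\to B$ at $t$, so that $h_t^\tau(E)=Z_t(A)$. Since $A\in\P(\geq t-1)$ one has $k_t^\sigma(A)\geq0$. Since $B[-1]\in\P(\leq t)$ one has $h_t^\sigma(B[-1])=0$. Hence
\[h_t^\tau(E)=Z_t(A)\leq h_t^\sigma(A)\leq h_t^\sigma(B[-1])+h_t^\sigma(E)=h_t^\sigma(E).\]
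By symmetry equality holds, and \eqref{ode} gives $\sigma=\tau$.
\end{proof}

\begin{lemma}\label{hom}
Suppose $\sigma$ is exact and $s<t$. Then every morphism from an object $A\in\P(\geq t)$ to an object $B\in\P(\leq s)$ factors through a massless object.
\end{lemma}

\begin{proof}
Complete the morphism to a triangle $A\to B\to C$, take a cut $C_1\to C\to C_2$ at $t$, and let $N$ be the cone of the composite $B\to C_2$. By the octahedral axiom $N$ is an extension of $A[1]$ and $C_1[1]$, so $N\in\P(\geq t+1)$. It is also an extension of $C_2$ and $B[1]$, so $N\in\P(\leq\max(t,s+1))$. Thus $N$ is massless. The composite $A\to B\to C_2$ is zero, so $A\to B$ factors through $N[-1]$.
\end{proof}

\begin{prop}\label{ordinary}
Formula \eqref{massmeasure} identifies stability conditions on $\T$ with those exact mass distributions for which $\mu_E$ has finite nonempty support whenever $E\neq0$. Under this identification $d$ is the metric of \cite[Proposition 8.1]{Br} and $\|\cdot\|_\sigma$ is the norm of \cite[Section 6]{Br}.
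\end{prop}

\begin{proof}
Given a stability condition, only axiom (c) needs checking. Let $E_{>t}$ be the part of $E$ of phase $>t$, so that $h_t(E)=Z_t(E_{>t})$. Take the long exact cohomology sequence of a triangle $A\to E\to B$ with respect to the heart $\P((t,t+1])$, and let $I$ be the image of $H^0(B)\to H^1(A)$. Then
\[[A_{>t}]+[B_{>t}]-[E_{>t}]=[I]\]
in $K(\T)$. Since $Z_t$ is non-negative on this heart, (c) follows.

Conversely, given an exact mass distribution of the stated kind, let $\P(\phi)$ consist of the objects whose measure is concentrated at $\phi$. Lemma \ref{hom} gives the vanishing of morphisms, and cutting between the atoms of $\mu_E$ gives a Harder--Narasimhan filtration of $E$. The two constructions are mutually inverse. The statement about metrics is Lemma \ref{compare}, and the one about norms follows by summing over semistable factors.
\end{proof}

\section{Sequences of objects}\label{sequences}

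The aim of this section is to turn the approximate cuts of Definition \ref{main-def}(d) into genuine cuts in a larger category. Fix a non-principal ultrafilter $\omega$ on the positive integers.

Call a sequence of measures $\mu_n$ \emph{bounded} if $\ulim\mu_n(\R)<\infty$ and $\ulim\mu_n(\R\setminus[-R,R])=0$ for some $R$. By the Riesz representation theorem such a sequence has an \emph{$\omega$-limit} $\mu$. This is a finite measure of compact support, characterised by
\[\int f\,d\mu=\ulim\int f\,d\mu_n\]
for all bounded continuous $f$. It is supported in $[a,\infty)$ precisely if $\ulim\mu_n(<a-\eta)=0$ for all $\eta>0$, and similarly for $(-\infty,b]$.

The inequalities \eqref{metric} pass to $\omega$-limits. Indeed, the first of them holds for all $t$ if and only if
\[\int f(\phi-\epsilon)\,d\nu_E(\phi)\leq e^\epsilon\int f(\phi)\,d\mu_E(\phi)\]
for all bounded, continuous, non-decreasing $f\geq0$, and the others can be rewritten likewise.

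Let $\sigma=(Z,\mu)$ be a measured stability condition on $\T$. The product of countably many copies of $\T$ is a triangulated category, with triangles defined term by term. Let $\T^*$ be its full subcategory of sequences $E=(E_n)$ for which $(\mu_{E_n})$ is bounded. Boundedness means that $\ulim m(E_n)$ is finite and that $\ulim(m_R^++m_{-R}^-)(E_n)=0$ for some $R$. So $\T^*$ is a triangulated subcategory by Lemma \ref{basic}.

For $E\in\T^*$ let $\mu_E$ be the $\omega$-limit of the $\mu_{E_n}$. Any $U$ with $\|U\|_\sigma<\infty$ extends to $K(\T^*)$, with the same norm, by the formula $U(E)=\ulim U(E_n)$. The integrands in axioms (a) and (c) are bounded and continuous, so we obtain a mass distribution $\sigma^*$ on $\T^*$. We regard objects of $\T$ as constant sequences; this does not change their measures.

\begin{lemma}\label{bounded}
Let $E\in\T^*$ and $a\leq b<a+1$. Suppose $A_n\to E_n\to B_n$ are triangles in $\T$ with
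\[\mu_{A_n}(<a-1/n)+\mu_{B_n}(>b+1/n)<1/n.\]
Then they form a cut of $E$ of type $(a,b)$ in $\T^*$. In particular $\sigma^*$ is exact.
\end{lemma}

\begin{proof}
It is enough to show that $(A_n)$ lies in $\T^*$. Subadditivity gives
\[m_s^+(A_n)\leq m_s^+(E_n)+m_{s+1}^+(B_n),\]
and for $s>b-1$ the last term tends to zero. First take $b-1<s<a$. For large $n$ the function $w(\phi-s)$ is bounded below on $[a-1/n,\infty)$ by a positive constant independent of $n$, so $\ulim m(A_n)<\infty$. Next take $s$ large, to get $\ulim m_s^+(A_n)=0$. The corresponding condition on the left holds by hypothesis. Exactness follows by applying axiom (d) to $E_n$ with $\eta=1/n$.
\end{proof}

If $d(\sigma,\tau)<\infty$ then $\sigma$ and $\tau$ define the same category $\T^*$, and $d(\sigma^*,\tau^*)=d(\sigma,\tau)$. Applying Lemmas \ref{compare} and \ref{unique} in $\T^*$ gives

\begin{prop}\label{inj}
Let $\sigma=(Z,\mu)$ and $\tau=(W,\nu)$ be measured stability conditions with $d(\sigma,\tau)=\epsilon<\infty$. Then $\|W-Z\|_\sigma\leq e^\epsilon-1+\pi\epsilon e^\epsilon$. If $W=Z$ and $\epsilon\leq1$ then $\sigma=\tau$.\qed
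\end{prop}

\section{Deformations of measured stability conditions}

The following existence result is the main step in the proof of Theorem \ref{main}.

\begin{thm}\label{deform}
Let $\sigma=(Z,\mu)$ be a measured stability condition on $\T$, and let $0<\epsilon<\frac14$. If $\|W-Z\|_\sigma\leq\sin\pi\epsilon$, then there is a measured stability condition $\tau=(W,\nu)$ with
\[d(\sigma,\tau)\leq-\log(\cos\pi\epsilon-\sin\pi\epsilon).\]
\end{thm}

There may be no semistable objects to look for. Instead we write down the functions $h_t$ of $\tau$ by a variational formula, and recover the measures from \eqref{ode}. The notation of the theorem is fixed for the rest of the section, and $r=\sin\pi\epsilon$. Objects, cuts and the categories $\P(I)$ are taken in $\T^*$ unless we say otherwise. The hypothesis on $W$ gives
\begin{equation}\label{estimate}
\int(\sin\pi(\phi-t)-r)\,d\mu_F\leq W_t(F)\leq\int(\sin\pi(\phi-t)+r)\,d\mu_F.
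\end{equation}
The first integrand is non-negative on $[t+\epsilon,t+1-\epsilon]$, and the second is non-positive on $[t-1+\epsilon,t-\epsilon]$.

\begin{defn}
A \emph{$t$-cut} is a cut of type $(t-\epsilon,t+\epsilon)$. For $E\in\T^*$ put
\[g_t(E)=\sup\{W_t(A):A\to E\to B\text{ is a $t$-cut}\}.\]
\end{defn}

Such cuts exist because $\sigma^*$ is exact. The supremum is finite, since $|W_t(A)|\leq2m(A)$ and, with $s=t-\epsilon-\frac12$,
\[\tfrac12m(A)\leq m_s^+(A)\leq m_s^+(E)+m_{s+1}^+(B)\leq m(E).\]

\begin{lemma}\label{penalty}
For any triangle $A\to E\to B$,
\[W_t(A)\leq g_t(E)+2\mu_A(<t-1+\epsilon)+2\mu_B(>t+1-\epsilon).\]
In particular, if $|t-t_0|\leq\frac14$ then $g_t(E)$ is the supremum of $W_t(A)$ over cuts of type $(t_0-\frac12,t_0+\frac12)$.
\end{lemma}

\begin{proof}
Take a cut $A_1\to A\to A_2$ at $t-\epsilon$. Then $\mu_{A_2}\leq\mu_A$, so \eqref{estimate} gives
\[W_t(A_2)\leq2\mu_A(<t-1+\epsilon).\]
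Let $B'$ be the cone of $A_1\to E$. There is a triangle $B'\to B\to A_2[1]$, so $\mu_{B'}=\mu_B$ on $(t+1-\epsilon,\infty)$ by Lemma \ref{basic}(a). Take a cut $B_1\to B'\to B_2$ at $t+\epsilon$. Then \eqref{estimate} gives
\[W_t(B_1)\geq-2\mu_B(>t+1-\epsilon).\]
Complete the composite $E\to B_2$ to a triangle $A'\to E\to B_2$. The object $A'$ is an extension of $A_1$ and $B_1$, so this is a $t$-cut, and
\[g_t(E)\geq W_t(A')=W_t(A)-W_t(A_2)+W_t(B_1).\]
This proves the inequality. For the last claim, every $t$-cut has type $(t_0-\frac12,t_0+\frac12)$, and for cuts of this type both error terms vanish.
\end{proof}

\begin{lemma}\label{limit}
For $E=(E_n)\in\T^*$ one has $g_t(E)=\ulim g_t(E_n)$, and the supremum defining $g_t(E)$ is attained.
\end{lemma}

\begin{proof}
Given a $t$-cut $A\to E\to B$, apply Lemma \ref{penalty} to each of its terms $A_n\to E_n\to B_n$. The error terms have $\omega$-limit zero, so $W_t(A)\leq\ulim g_t(E_n)$.

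Conversely, for each $n$ choose a $t$-cut of the constant sequence $E_n$ whose value exceeds $g_t(E_n)-1/n$. A suitable term of this cut is a triangle $A_n\to E_n\to B_n$ in $\T$ with
\[W_t(A_n)>g_t(E_n)-1/n,\qquad\mu_{A_n}(<t-\epsilon-1/n)+\mu_{B_n}(>t+\epsilon+1/n)<1/n.\]
By Lemma \ref{bounded} these triangles form a $t$-cut of $E$, and its value is at least $\ulim g_t(E_n)$.
\end{proof}

\begin{lemma}\label{measure}
For each $E\in\T^*$ there is a unique finite positive measure $\nu_E$ of compact support such that
\[g_t(E)=\int_{\phi>t}\sin\pi(\phi-t)\,d\nu_E(\phi)\quad\text{for all }t.\]
It satisfies $W(E)=\int e^{i\pi\phi}\,d\nu_E$. If $E\in\P([a,b])$ then $\nu_E$ is supported in $[a-\epsilon,b+\epsilon]$.
\end{lemma}

\begin{proof}
Consider the function $\rho e^{i\pi t}\mapsto\rho\,g_t(E)$ on the sector $\rho>0$, $|t-t_0|<\frac14$. By Lemma \ref{penalty} it is the supremum of a fixed family of real linear functions. It is finite, hence convex and continuous, and its Laplacian is a non-negative distribution. In polar coordinates this says that
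\[\nu_E=\frac1\pi\Big(\frac{d^2}{dt^2}+\pi^2\Big)g_t(E)\]
is a positive, locally finite measure.

Let $E\in\P([a,b])$, and suppose $t\geq b+\epsilon$. In any $t$-cut, $A$ is an extension of $B[-1]$ and $E$, so $\mu_A$ is concentrated at $t-\epsilon$ and $W_t(A)\leq0$. Since $0\to E\to E$ is a $t$-cut, $g_t(E)=0$. Now suppose $t\leq a-\epsilon$. In any $t$-cut $\mu_B$ is concentrated at $t+\epsilon$, so $W_t(B)\geq0$. Since $E\to E\to0$ is a $t$-cut, $g_t(E)=W_t(E)$. This proves the claim about the support.

By \eqref{ode}, the difference of the two sides of the required formula solves $y''+\pi^2y=0$. It vanishes for large $t$, and hence everywhere. Taking $t$ very negative gives the formula for $W(E)$.
\end{proof}

\begin{lemma}
The function $g_t$ is subadditive.
\end{lemma}

\begin{proof}
Let $E'\to E\to E''$ be a triangle, and let $A\to E\to B$ be a cut of type $(t-\frac12,t+\frac12)$. Let $C$ be the cone of the composite $A\to E''$, and take a cut $C_1\to C\to B''$ at $t+\frac12$. By the octahedral axiom, $A\to E''$ factors through an object $A''$ lying in triangles
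\[A\to A''\to C_1,\qquad A''\to E''\to B''.\]
By \cite[Proposition 1.1.11]{BBD}, the commutative square formed by $A$, $A''$, $E$ and $E''$ extends to a diagram whose rows and columns are triangles:
\[
\begin{array}{ccccc}
A'&\to&A&\to&A''\\
\downarrow&&\downarrow&&\downarrow\\
E'&\to&E&\to&E''\\
\downarrow&&\downarrow&&\downarrow\\
B'&\to&B&\to&B''.
\end{array}
\]
Here $A'\cong C_1[-1]$, and $A''$ is an extension of $A$ and $C_1$, so both lie in $\P(\geq t-\frac12)$. Also $B''$ lies in $\P(\leq t+\frac12)$, and so does $B'$, which is an extension of $B''[-1]$ and $B$. Thus the outer columns are cuts of type $(t-\frac12,t+\frac12)$. By Lemma \ref{penalty},
\[W_t(A)=W_t(A')+W_t(A'')\leq g_t(E')+g_t(E''),\]
and it remains to take the supremum over $A$.
\end{proof}

Since $g_{t+1}(E[1])=g_t(E)$, the pair $\tau'=(W,\nu)$ is a mass distribution on $\T^*$. Write $\Q(I)$ for its subcategories.

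\begin{lemma}\label{exact}
An object $F\in\P(\leq t+\epsilon)$ lies in $\Q(\leq t)$ if $g_t(F)\leq0$. An object $F\in\P(\geq t-\epsilon)$ lies in $\Q(\geq t)$ if $g_t(F)\leq W_t(F)$. The mass distribution $\tau'$ is exact.
\end{lemma}

\begin{proof}
In the first case Lemma \ref{measure} expresses $g_t(F)$ as the $\nu_F$-integral of the positive function $\sin\pi(\phi-t)$ over $(t,t+2\epsilon]$. In the second it expresses $g_t(F)-W_t(F)$ as the integral of $\sin\pi(t-\phi)$ over $[t-2\epsilon,t)$. This proves the first two claims.

By Lemma \ref{limit}, any $E$ has a $t$-cut $A\to E\to B$ with $W_t(A)=g_t(E)$. If $B_1\to B\to B_2$ is a $t$-cut, then $E\to B_2$ extends to a $t$-cut of $E$ of value $W_t(A)+W_t(B_1)$. Hence $g_t(B)\leq0$. If $A_1\to A\to A_2$ is a $t$-cut, then $A_1\to E$ extends to a $t$-cut of $E$. Hence $g_t(A)\leq W_t(A)$. So $A\to E\to B$ is a cut at $t$ for $\tau'$.
\end{proof}

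\begin{lemma}\label{distance}
One has $\Q([a,b])\subset\P([a-\epsilon,b+\epsilon])$ for all $a\leq b$. Moreover $d(\sigma^*,\tau')\leq-\log c$, where $c=\cos\pi\epsilon-\sin\pi\epsilon$.
\end{lemma}

\begin{proof}
Let $E\in\Q([a,b])$, and suppose the largest point $\phi$ of the support of $\mu_E$ exceeds $b+\epsilon$. For small $\delta>0$ take a $\sigma^*$-cut $A\to E\to B$ at $\phi-\delta$, and put $s=\phi-\epsilon-2\delta>b$. Then $\mu_A$ is nonzero and supported in $[s+\epsilon+\delta,s+\epsilon+2\delta]$. By Lemma \ref{penalty} and \eqref{estimate}, $g_s(E)\geq W_s(A)>0$, which is impossible for $s>b$. Similarly, if the support of $\mu_E$ went below $a-\epsilon$, cutting off its lowest part would give $s<a$ with $W_s(B)<0$. Then $g_s(E)\geq W_s(A)>W_s(E)$, which is impossible for $s<a$.

If $F\in\P([t,t+\delta])$ then $\nu_F$ is supported in an interval of length $2\epsilon+\delta$, so
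\[\cos\pi(\epsilon+\delta/2)\,m_{\tau'}(F)\leq|W(F)|\leq(1+r)\,m(F).\]
If $F\in\Q([t,t+\delta])$ then the same is true of $\mu_F$, so
\[m_{\tau'}(F)\geq|W(F)|\geq\big(\cos\pi(\epsilon+\delta/2)-r\big)\,m(F).\]
Sum these inequalities over $\delta$-decompositions for $\sigma^*$ and $\tau'$ respectively, use the subadditivity of the other mass, and let $\delta\to0$. The result is
\[c\,m\leq m_{\tau'}\leq\frac{1+r}{\cos\pi\epsilon}\,m\leq c^{-1}m.\]
Since $c\leq1-2\epsilon\leq e^{-\epsilon}$, Lemma \ref{compare} gives the bound on the distance.
\end{proof}

We can now finish the proof of Theorem \ref{deform}. Let $\tau$ be the restriction of $\tau'$ to constant sequences. It is a mass distribution on $\T$ with $d(\sigma,\tau)\leq-\log c$, and only axiom (d) is left. For any $F=(F_n)\in\T^*$ the sequence $(\nu_{F_n})$ is bounded, because $d(\sigma,\tau)$ is finite. By Lemma \ref{limit} and the uniqueness in Lemma \ref{measure}, its $\omega$-limit is $\nu_F$. Given $E\in\T$, take a $\tau'$-cut $A\to E\to B$ at $t$. Then for every $\eta>0$
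\[\ulim\big(\nu_{A_n}(<t-\eta)+\nu_{B_n}(>t+\eta)\big)=0,\]
so some term $A_n\to E\to B_n$ is a triangle of the required kind.\qed

\section{The space of measured stability conditions}

In this section we prove all of Theorem \ref{main} except the openness of $\Stab(\T)$. The isometric embedding was given by Proposition \ref{ordinary}.

\begin{prop}
The space $\MStab(\T)$ is complete.
\end{prop}

\begin{proof}
Let $\sigma_n=(Z^n,\mu^n)$ be a Cauchy sequence. For each $E$ the sequence $(\mu^n_E)$ is bounded, by \eqref{metric}. Let $\mu_E$ be its $\omega$-limit and put $Z(E)=\ulim Z^n(E)$. Then $\sigma=(Z,\mu)$ is a mass distribution. The inequalities \eqref{metric} pass to $\omega$-limits, so
\[d(\sigma_j,\sigma)\leq\sup_{n\geq j}d(\sigma_j,\sigma_n)\longrightarrow0.\]
Given $\eta>0$, choose $j$ with $d(\sigma_j,\sigma)<\min(\eta/2,\log2)$. A triangle satisfying axiom (d) for $\sigma_j$ and $\eta/2$ then satisfies it for $\sigma$ and $\eta$.
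\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $\sigma$, and let $\Sigma'$ be the open and closed set of points at finite distance from it. For $\tau\in\Sigma'$ the norms $\|\cdot\|_\sigma$ and $\|\cdot\|_\tau$ differ by a factor of at most $e^{d(\sigma,\tau)}$, so they are finite on the same space $V$. A Cauchy sequence in $V$ converges on each object, and then converges in norm to this pointwise limit. So $V$ is a Banach space. It contains the central charge of every point of $\Sigma'$.

The map $\ZZ\colon\Sigma'\to V$ is continuous and locally injective by Proposition \ref{inj}, and open by Theorem \ref{deform}. It is therefore a local homeomorphism. In particular the connected components of $\Sigma'$ are open, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Put $U=W-Z$ and suppose $r=\|U\|_\sigma$ lies in $(0,1)$. Lift the path $Z+sU$ to a path $\sigma_s$ starting at $\sigma$, on the largest possible subinterval of $[0,1]$. Put $\delta(s)=d(\sigma,\sigma_s)$, so that $\|U\|_{\sigma_s}\leq re^{\delta(s)}$.

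For $s'$ slightly larger than $s$, Proposition \ref{inj} shows that $\sigma_{s'}$ is the deformation of $\sigma_s$ given by Theorem \ref{deform}. Since $-\log(\sqrt{1-x^2}-x)=x+O(x^2)$, it follows that
\[\limsup_{s'\downarrow s}\frac{d(\sigma_s,\sigma_{s'})}{s'-s}\leq re^{\delta(s)}.\]
Thus the continuous function $-e^{-\delta(s)}$ has upper right derivative at most $r$, and so $e^{-\delta(s)}\geq1-rs$. The displayed inequality now shows that the path is Lipschitz with constant $r/(1-r)$. By completeness and part (b) it is defined on all of $[0,1]$. Its endpoint $\sigma_W$ satisfies $d(\sigma,\sigma_W)\leq-\log(1-r)$.

Every radial path in the ball therefore lifts. The usual homotopy lifting argument, which applies to any local homeomorphism of Hausdorff spaces once the individual paths are known to lift, shows that $\sigma_W$ is continuous in $W$. The section is unique because the ball is connected.
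\end{proof}

\section{Locally-finite stability conditions}

Recall from \cite[Sections 4 and 5]{Br} that for a stability condition and an interval $I$ of length less than one, the category $\P(I)\subset\T$ is quasi-abelian, and its strict short exact sequences are the triangles with vertices in $\P(I)$. Local finiteness means that for some $\eta>0$ all the categories $\P((t-\eta,t+\eta))$ have finite length, that is, satisfy both chain conditions for strict subobjects. The next result completes the proof of Theorem \ref{main}.

\begin{prop}\label{open}
The subset $\Stab(\T)\subset\MStab(\T)$ is open.
\end{prop}

\begin{proof}
Let $\sigma$ be locally finite, and choose $\epsilon\leq\frac18$ so that each $\P([t-2\epsilon,t+2\epsilon])$ has finite length. By Proposition \ref{inj}, all points of a ball about $\sigma$, of radius depending only on $\epsilon$, are among the deformations $\tau$ constructed in Theorem \ref{deform} for this $\epsilon$. We show that these lie in $\Stab(\T)$. All subcategories are now taken in $\T$.

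Since $\sigma$ is exact, the proof of Lemma \ref{penalty} also works for the supremum over $t$-cuts in $\T$. Applying this version to the terms of a $t$-cut in $\T^*$ shows that for $E\in\T$ the two suprema agree. If $E$ lies in $\A=\P([t-\epsilon,t+\epsilon])$, its $t$-cuts in $\T$ are its strict short exact sequences in $\A$. So $g_t(E)$ is the supremum of $W_t$ over the strict subobjects of $E$.

For such an $E$, let $A\subset E$ be maximal among strict subobjects lying in $\Q(\geq t)$. Suppose $g_t(E/A)>0$, and choose a minimal strict subobject $F\subset E/A$ with $W_t(F)>0$. Then $g_t(F)=W_t(F)$, so $F\in\Q(\geq t)$ by Lemma \ref{exact}, and the inverse image of $F$ in $E$ contradicts the maximality of $A$. Hence $E/A\in\Q(\leq t)$, again by Lemma \ref{exact}, and $E$ has a $\tau$-cut at $t$. An arbitrary object has a filtration with three factors, lying in $\P(\geq t+\epsilon)\subset\Q(\geq t)$, in $\A$, and in $\P(\leq t-\epsilon)\subset\Q(\leq t)$. Cutting the middle factor shows that $\tau$ is exact.

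By Lemma \ref{distance}, $\Q([t-\epsilon,t+\epsilon])$ is contained in the finite length category $\P([t-2\epsilon,t+2\epsilon])$. Suppose an object $E$ of the former had $\nu_E$ of infinite support. One could cut it into two nonzero pieces, one of which again has infinite support. Repeating this would give an infinite ascending or descending chain of strict subobjects of $E$. So by $\epsilon$-decomposition every $\nu_E$ has finite support. Nonzero objects have positive mass, since $d(\sigma,\tau)$ is finite. By Proposition \ref{ordinary}, $\tau$ is a stability condition, and the same inclusion shows that it is locally finite.
\end{proof}

\begin{cor}\label{reasonable}
If a component of $\MStab(\T)$ contains a reasonable stability condition, for example one with the support property, then it is a component of $\Stab(\T)$.
\end{cor}

\begin{proof}
For a reasonable stability condition every $\P(I)$ with $I$ of length less than one has finite length \cite[Lemma 1.1]{CP}, so one can take $\epsilon=\frac18$ above. The resulting deformations are again reasonable, since the masses are comparable. The set of reasonable stability conditions thus contains a ball of fixed radius about each of its points, and so is open and closed.
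\end{proof}

In general $\Stab(\T)$ is not closed in $\MStab(\T)$.

\begin{example}\label{star}
Let $\A$ be the abelian category of families of linear maps $(V_n\to V)_{n\geq1}$ between finite-dimensional vector spaces, all but finitely many of which are isomorphisms. Let $\T$ be its bounded derived category. Put $\gamma=(\sqrt5-1)/2$, so that $\sum_{n\geq1}\gamma^{n+1}=1$, and define
\[p=\dim V,\qquad q=\sum_{n\geq1}\gamma^{n+1}\dim V_n,\qquad Z^s=-sq+i(p+q).\]
For each real $s$ this is a stability function on $\A$ which factors through $\Z\oplus\Z[\gamma]\cong\Z^3$.

Suppose $s>0$, so that the phase increases with $q/(p+q)$. Call an object torsion if $V=0$, and torsion-free if all its maps are injective. These classes form a torsion pair. The ratio $q/(p+q)$ is $1$ on the first class and at most $\frac12$ on the second. In a torsion-free object, a subobject of maximal phase must have the form $(V'\cap V_n\to V')$. Such subobjects have torsion-free quotients and only finitely many values of $(p,q)$. So Harder--Narasimhan filtrations exist by induction on $p$, and we get a stability condition $\sigma_s$. It is locally finite, because each of the two classes has finite length and their phases are separated by gaps.

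For $s=0$ there is a stability condition $\sigma_0$ with $\P(\frac12)=\A$. The path $\sigma_s$, $s\geq0$, is continuous, since the filtrations do not depend on $s>0$ and $\log Z^s(E)$ is continuous in $s$ uniformly in $0\neq E\in\A$. But $\sigma_0$ is not locally finite, because the object $L$ given by identity maps $\C\to\C$ has an infinite descending chain of subobjects. Thus $\Stab(\T)$ is incomplete, and the fullness hypothesis in Woolf's theorem \cite{Wo} cannot be dropped.

For $s<0$, every nonzero subobject of $L$ is destabilised by replacing one more $V_n$ by zero, so $L$ has no Harder--Narasimhan filtration. A stability condition at distance less than $\frac12$ from $\sigma_0$ has heart $\A$, and so cannot have central charge $Z^s$. Hence the constant $\epsilon_0$ of \cite[Theorem 7.1]{Br} at $\sigma_s$ must tend to zero as $s$ decreases to $0$. In $\MStab(\T)$ the path continues through $s=0$.
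\end{example}

\section{A stability condition on a projective bundle}

This section proves Theorem \ref{counter}. We first find an abelian category with an autoequivalence $T$ and an object $A$ containing two copies of $TA$. We then arrange that a Harder--Narasimhan filtration of a certain object would produce the infinite sum $TA\oplus T^2A\oplus\cdots$ inside $A$.

Let $\CC\subset\D(\PP^2)$ be the subcategory of objects with vanishing cohomology. It is generated by $P_0=\OO(-2)$ and $P_1=\OO(-1)$, and is equivalent to the derived category of the Kronecker quiver with three arrows. Under this equivalence $P_0$ and $P_1$ are the indecomposable projectives, of dimension vectors $(0,1)$ and $(1,3)$. Let $T$ be the Auslander--Reiten translation, so that $T[1]$ is the Serre functor of $\CC$. Let $G$ be the Fourier--Mukai functor on $\D(\PP^2)$ with kernel $\mathcal I_\Delta\otimes p_1^*\OO(3)$. There are triangles
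\[G(F)\longrightarrow H^*(F(3))\otimes\OO\longrightarrow F(3).\]
The inverse Serre functor of $\CC$ is that of $\D(\PP^2)$ followed by left mutation through $\OO$. Therefore $G|_\CC\cong T^{-1}$.

\begin{lemma}\label{heart}
There is a heart $\B\subset\CC$ of a bounded t-structure with $T\B=\B$, a homomorphism $\ell\colon K(\CC)\to\R$ which is positive on nonzero objects of $\B$, and a nonzero object $A\in\B$ with a monomorphism
\[(e,f)\colon TA\oplus TA\longrightarrow A\]
in $\B$ which is not an isomorphism.
\end{lemma}

\begin{proof}
We use the following standard facts \cite{Ri,Ha}. Put $\lambda=(3+\sqrt5)/2$. An indecomposable representation of dimension vector $(a,b)$ is preprojective, regular or preinjective, and then $b>\lambda a$, $\lambda^{-1}a<b<\lambda a$, or $\lambda b<a$ respectively. There are no maps from preinjectives to the other two kinds. Every object of $\CC$ is a sum of shifts of indecomposable representations. The functor $T$ permutes the regular indecomposables, and also permutes the set consisting of the indecomposable preprojectives and the objects $I[-1]$ with $I$ indecomposable preinjective.

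Let $\B$ be the additive closure of these two sets. It is the tilt \cite{HRS} of the category of representations at the torsion class of preinjectives, so it is a bounded heart. It is preserved by $T$, and $\ell(a,b)=\lambda b-a$ is positive on its nonzero objects.

Take $A=T^{-1}P_0=\Omega_{\PP^2}(1)$, the preprojective of dimension vector $(3,8)$. Two independent maps $P_0\to P_1$ give a morphism $P_0^{\oplus2}\to P_1$ whose cone is an indecomposable representation of dimension vector $(1,1)$. For a point $x\in\PP^2$ there is an exact sequence of sheaves
\[0\longrightarrow P_1\longrightarrow A\longrightarrow\mathcal I_x\longrightarrow0.\]
The object $\mathcal I_x$ is indecomposable, has class $(2,5)$, and is the cone of a map of representations, so it is itself a representation. Both cones are thus nonzero objects of $\B$. Hence $P_0^{\oplus2}\to P_1\to A$ are proper monomorphisms in $\B$, and $P_0=TA$.
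\end{proof}

\begin{lemma}\label{variety}
There is a projective bundle $X$ over $\PP^2\times\PP^2$, fully faithful functors $i_1,i_2\colon\CC\to\D(X)$, and a semiorthogonal decomposition
\[\D(X)=\langle L_1,\dots,L_k,\ i_1\CC,\ i_2\CC,\ L_{k+1},\dots,L_n\rangle\]
in which the $L_j$ are exceptional line bundles, such that
\begin{equation}\label{gluing}
\Hom(i_1E,i_2F[j])\cong\Hom(E\oplus TE,F[j-1])
\end{equation}
for all $j$, naturally in $E,F\in\CC$.
\end{lemma}

\begin{proof}
For a point $x$ one has $G(\OO_x)=\mathcal I_x$. So $N=G^2(\OO_x)$ is the kernel of the surjection $H^0(\mathcal I_x(3))\otimes\OO\to\mathcal I_x(3)$, and is a vector bundle. This sequence gives $H^1(N(2))=H^2(N(1))=0$. Thus $N$ is $3$-regular, and $G^3(\OO_x)$ is a vector bundle too. It follows that the kernel $\mathcal K$ of the functor $G^2\oplus G^3$ is a vector bundle on $\PP^2\times\PP^2$. Put $\mathcal E=\mathcal K^\vee\otimes p_1^*\OO(-3)$. Duality for $p_2$ gives
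\[\Hom(G^2E\oplus G^3E,F)\cong\Hom(p_1^*E,\,p_2^*F\otimes\mathcal E[2]).\]
Let $\pi\colon X\to\PP^2\times\PP^2$ be the projective bundle with $\pi_*\OO_\pi(1)=\mathcal E$, and set
\[i_1E=\pi^*p_1^*T^3E,\qquad i_2F=\pi^*p_2^*F\otimes\OO_\pi(1)[1].\]
These functors are fully faithful, and \eqref{gluing} follows from the projection formula.

By \cite{Or1}, $\D(X)$ has a semiorthogonal decomposition into the blocks $\pi^*\D(\PP^2\times\PP^2)\otimes\OO_\pi(j)$ with $0\leq j<\operatorname{rank}\mathcal E$. Each has full exceptional collections of line bundles, obtained as products of Beilinson collections. In the first block choose one ending with $\OO(-2,0),\OO(-1,0)$, and in the second choose one beginning with $\OO(0,-2),\OO(0,-1)$. These two pairs generate $i_1\CC$ and $i_2\CC$.
\end{proof}

Since $X$ has a full exceptional collection, $K(X)$ equals the numerical Grothendieck group. If one twists $\mathcal E$ by a sufficiently ample line bundle, which does not change $X$, then by Serre vanishing the full collection $\pi^*\OO(a,b)\otimes\OO_\pi(j)$ with $0\leq a,b\leq2$ becomes strong. So $\D(X)$ is the derived category of a finite-dimensional algebra, as claimed in the introduction.

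We shall glue hearts using \cite[Lemma 2.1]{CP}: if the two parts of a semiorthogonal decomposition $\langle\T_1,\T_2\rangle$ have bounded hearts with $\Hom^{\leq0}(\A_1,\A_2)=0$, then the extension closure of $\A_1$ and $\A_2$ is a bounded heart, on which both projection functors are exact. By \eqref{gluing}, $i_1\B$ and $i_2\B$ glue to a heart $\A_0$. Now adjoin the line bundles one at a time, working outwards. At each stage the heart lies in the extension closure of finitely many objects, so the vanishing condition holds for a suitable shift $L_j[n_j]$. The result is a bounded heart $\A\subset\D(X)$.

Define $\ell_1,\ell_2,\ell_3\colon K(X)\to\R$ as follows. For $j=1,2$, let $\ell_j$ be $\ell$ on $i_j\CC$ and zero on the other pieces. Let $\ell_3$ be $1$ on each $L_j[n_j]$ and zero on $i_1\CC$ and $i_2\CC$. All three are non-negative on $\A$, and their sum is positive on nonzero objects. The subcategory $\A_0\subset\A$ is the zero set of $\ell_3$, so it is closed under subobjects and quotients. Put
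\[Z=i(\ell_1+\ell_2+\ell_3),\qquad U=\ell_2-\ell_1.\]
There is a stability condition $\sigma=(Z,\P)$ with $\P(\frac12)=\A$, and $\|U\|_\sigma\leq1$.

\begin{lemma}\label{noHN}
For $s>0$ the stability function $Z+sU$ on $\A$ does not have the Harder--Narasimhan property.
\end{lemma}

\begin{proof}
Let $C=e(TA)\subset A$. By \eqref{gluing}, the morphism $A\oplus TA\to A/C$ induced by the identity and $f$ defines an extension
\[0\longrightarrow i_2(A/C)\longrightarrow M\longrightarrow i_1A\longrightarrow0\]
in $\A_0$. A subobject of $M$ projects to subobjects $S\subset A$ and $S'/C\subset A/C$. A pair $(S,S')$ arises in this way precisely when the induced class in $\Hom(i_1S,i_2(A/S')[1])$ vanishes. By the naturality of \eqref{gluing} this means that
\[C+S+f(TS)\subset S'.\]
The corresponding quotient $Q$ of $M$ has $U(Q)=-\ell(S'/S)$. So every nonzero quotient of $M$ has phase at least $\frac12$, with equality precisely when $S=S'$, and in that case it is semistable.

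Call a subobject $S\subset A$ \emph{closed} if $C+f(TS)\subset S$. Each closed $S\neq A$ gives a semistable quotient $Q_S$ of $M$ of phase $\frac12$. There is at least one such $S$, namely $C+f(TA)$.

Suppose $M$ has a Harder--Narasimhan filtration, with last factor $M/M_0$. The factors of $M_0$ have phase greater than $\frac12$, so every $Q_S$ is a quotient of $M/M_0$. Hence $M/M_0$ has phase $\frac12$. It follows that $M_0$ projects to a pair $(S_0,S_0)$, where $S_0$ is closed and is contained in every closed subobject. But $C+f(TS_0)\subset S_0$ is again closed, so it equals $S_0$. Since $(e,f)$ is a monomorphism,
\[S_0\cong TA\oplus TS_0.\]
This gives $\dim\End(S_0)>\dim\End(TS_0)$, which is absurd because $T$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose $\tau=(Z+sU,\Q)$ is a stability condition with $s>0$ and $d(\sigma,\tau)<\frac12$. Then $\A\subset\Q((0,1])$, and nested bounded hearts are equal. By \cite[Proposition 5.3]{Br}, $Z+sU$ has the Harder--Narasimhan property on $\A$, contradicting Lemma \ref{noHN}.

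The pairs $(Z+isU,\P)$ with $-1<s<1$ form a path of stability conditions through $\sigma$. So a complex linear subspace containing the central charges of the component of $\sigma$ contains $Z$ and $U$. If $\ZZ$ were a local homeomorphism to this subspace, then $Z+sU$ would lift to a stability condition near $\sigma$ for small $s>0$, and we have just seen that it does not.
\end{proof}

By Theorem \ref{main}(c), the charges $Z+sU$ with $|s|<1$ do lift to a holomorphic disc of measured stability conditions on $\D(X)$ through $\sigma$.

\end{document}
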